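\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Littlewood-Paley functions, Riesz transforms and Banach spaces]{Littlewood-Paley functions, Riesz transforms and Banach spaces for arbitrary weighted Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B20, 42B25, 46B09, 46E30, 58J35}
\keywords{Littlewood-Paley functions, Riesz transforms, weighted manifolds, UMD spaces, K\"othe function spaces, Hardy-Littlewood property.}

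\begin{abstract}
We determine the UMD spaces $X$ for which the Littlewood-Paley function defined by the spatial gradient of the Poisson semigroup is bounded on $L^p_X$, $1<p\le 2$, for every weighted Laplacian $-\Delta-\nabla V\cdot\nabla$ on every complete Riemannian manifold. For K\"othe function spaces and $1<p<2$ we also solve this problem for the Riesz transform: it is always bounded if and only if $X=(L^1)^{1/2}E^{1/2}$, where $E$ has the Hardy-Littlewood property. UMD and cotype $2$ together are not sufficient, and for $p=2$ only Hilbert spaces remain. A single weight on $\R^3$ detects all these conditions. The main tool for the Riesz transform is a weighted $L^2$ inequality valid for all reversible Markov chains.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete Riemannian manifold, $V\in C^\infty(M)$ and $d\mu=e^Vdx$. The \emph{weighted Laplacian}
$$L=-\Delta-\nabla V\cdot\nabla$$
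is a nonnegative selfadjoint operator in $L^2(\mu)$. We write $P_t=e^{-t\sqrt L}$ and $H=L^2((0,\infty),\frac{dt}t)$. Two Littlewood-Paley functions are attached to $L$: the norm in $H$ of the time derivative $t\partial_tP_tf(x)$, and that of the spatial gradient $t\nabla P_tf(x)$. They are linked by the Riesz transform $\mathcal R_L=\nabla L^{-1/2}$, which we define to be zero on $\ker L$.

Let $X$ be a real Banach space. The $X$-valued theory of the time derivative is well understood. The one-sided estimates with $L^q(\frac{dt}t)$-norms are governed by martingale type and cotype (\cite{Xu1}, \cite{MTX}, \cite{Xu2}). The quadratic estimates use the Gaussian norm
$$\Big\|\sum_ih_i\otimes z_i\Big\|_{\gamma(H,X)}=\Big(\E\Big\|\sum_i\gamma_iz_i\Big\|_X^2\Big)^{1/2},$$
where $(h_i)$ is orthonormal and the $\gamma_i$ are independent standard Gaussian variables. The next result is due to Hyt\"onen when $P_t1=1$. In general it follows from the $H^\infty$-calculus for positive contraction semigroups.

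\medskip
\noindent{\bf Theorem A} (\cite[Theorem 1.6]{Hy}, \cite[Sections 10.4 and 10.7]{HNVW}). Let $X$ be a UMD space, $1<p<\infty$ and $k\ge1$. There is a constant $C$, independent of $L$, such that
$$\big\|\,\|t^k\partial_t^kP_tf\|_{\gamma(H,X)}\big\|_{L^p(\mu)}\le C\|f\|_{L^p_X(\mu)}.$$

For scalar functions and $p\le2$, the spatial derivatives also satisfy estimates that do not depend on the geometry.

\medskip
\noindent{\bf Theorem B.} Let $M$ be complete, $V=0$ and $1<p\le2$.
\begin{enumerate}
\item[(a)] (\cite{St}, \cite{CDL}) The operator $f\mapsto(\int_0^\infty|t\nabla P_tf|^2\frac{dt}t)^{1/2}$ is bounded on $L^p(\mu)$.
\item[(b)] (\cite{CJLL}) $\mathcal R_L$ is of weak type $(1,1)$ and bounded on $L^p(\mu)$.
\end{enumerate}

Part (b) was conjectured by Coulhon and Duong, and it fails for $p>2$ (\cite{CD}). Chen, Jiang, Li and Li proved it in 2026 by extending the obstacle decomposition of Ouyang, Spector and Stockdale \cite{OSS}; see also \cite{He} and \cite{Wa}. That argument starts from the identity $\|\nabla u\|_2=\|L^{1/2}u\|_2$, which is not available for Banach valued functions.

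Banach valued estimates for spatial derivatives are known for particular operators. The inverse Gaussian setting is a typical case.

\medskip
\noindent{\bf Theorem C.} Let $M=\R^n$, $V(x)=|x|^2$ and $1<p<\infty$.
\begin{enumerate}
\item[(a)] (\cite[Theorem 1.4]{BR}) The components of $\mathcal R_L$ are bounded on $L^p_X(\mu)$ if and only if $X$ is UMD.
\item[(b)] (\cite[Theorem 1.6]{ABFR}) If $n\geq2$ and $X$ is a UMD K\"othe function space, the lattice square functions $(\int_0^\infty|t\partial_{x_i}P_tf|^2\frac{dt}t)^{1/2}$ are bounded on $L^p_X(\mu)$.
\end{enumerate}

Almeida, Betancor, Fari\~na and Rodr\'{\i}guez-Mesa obtain (b) by comparing an explicit kernel with the Euclidean one. Here we ask for which spaces $X$ such estimates hold for \emph{all} weighted Laplacians, as they do in Theorem A. The answer is not the UMD property.

Our first result is scalar. Let $Q$ be a Markov kernel on a standard Borel space, symmetric with respect to a $\sigma$-finite measure $\mu$, and let $\Lambda=I-Q$. We denote by $(Z_k)_{k\in\mathbb Z}$ the associated chain, by $\PP_x$ its law given $Z_0=x$, and by $\PP=\int\PP_x\,d\mu(x)$ its stationary law. Put $du=u(Z_1)-u(Z_0)$. Since $\|du\|_{L^2(\PP)}^2=2\|\Lambda^{1/2}u\|^2_2$, there is a bounded operator $R:L^2(\mu)\to L^2(\PP)$ such that $R\Lambda^{1/2}u=du$ and $R=0$ on $\ker\Lambda$. This is the Riesz transform of the chain. For a measurable function $v$ with values in $[0,\infty)$ and $b>1$ we define
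$$\mathcal M_bv(x)=\Big(\E_x\sup_{n\ge1}\frac1n\sum_{k=0}^{n-1}v(Z_k)^b\Big)^{1/b}.$$
Note that the supremum is taken along the path, before the expectation. We agree that $0/0=0$.

\begin{thm}\label{T1}
For every $b>1$ there is a constant $C_b$, independent of the chain and of $v$, such that
$$\E\,\frac{|Rf|^2}{\mathcal M_bv(Z_0)+\mathcal M_bv(Z_1)}\le C_b\int\frac{|f|^2}{v}\,d\mu,\qquad f\in L^2(\mu).$$
\end{thm}

We now return to manifolds. If $\xi$ is a standard Gaussian vector in $T_xM$, we set
$$|\nabla u(x)|_X=\big(\E\|\partial_\xi u(x)\|_X^2\big)^{1/2},\qquad
\mathcal G_L^X(f)(x)=\big(\E\|t\partial_\xi P_tf(x)\|^2_{\gamma(H,X)}\big)^{1/2}.$$
In a fixed dimension this amounts to estimating each partial derivative separately. Boundedness on $L^p_X(\mu)$ always refers to functions $f\in(L^2\cap L^p)(\mu)\otimes X$.

Let $\Omega_n=\{0,\dots,2^n-1\}$ carry the uniform probability. For $0\le k\le n$, let $I_k(\omega)$ be the dyadic block of length $2^k$ that contains $\omega$, and let $\mathsf E_k$ be the operator of averaging over these blocks. The letters $\eps_k$, $\eps_{k,j}$ denote independent random signs, and all norms below include the average over the signs. We say that a Banach space $Y$ has property $(\mathrm D_q)$ if, for all $n$ and all $y_0,\dots,y_n:\Omega_n\to Y$,
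\begin{equation}\label{Dq}
\Big\|\sum_{k=0}^n2^{-k/2}\sum_{j\in I_k(\omega)}\eps_{k,j}\,y_k(j)\Big\|_{L^q_Y(\Omega_n)}\le C\Big\|\sum_{k=0}^n\eps_k\,y_k(\omega)\Big\|_{L^q_Y(\Omega_n)} .
\end{equation}
For $Y=\R$ this is the dual form of Doob's inequality, $\|\sum\mathsf E_k(y_k^2)\|_{q/2}\le C\|\sum y_k^2\|_{q/2}$.

In Section \ref{S33} we construct a function $V_0\in C^\infty(\R^3)$, which depends neither on $X$ nor on $p$. We denote by $L_0=-\Delta-\nabla V_0\cdot\nabla$ the corresponding operator on Euclidean space.

\begin{thm}\label{T2}
Let $X$ be a UMD space, $1<p\le2$ and $p'=p/(p-1)$. Then (i), (ii) and (iii) are equivalent.
\begin{enumerate}
\item[(i)] $X^*$ has property $(\mathrm D_{p'})$.
\item[(ii)] There is $C>0$ such that $\|\mathcal G_L^X(f)\|_{L^p(\mu)}\le C\|f\|_{L^p_X(\mu)}$ for every weighted Laplacian $L$, in every dimension.
\item[(iii)] The inequality in (ii) holds for $L=L_0$.
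\end{enumerate}
\end{thm}

For instance, the Schatten class $X=S^p$ satisfies (i), by the noncommutative Khintchine inequality and Junge's dual Doob inequality \cite{Ju}. When $p=2$, the proof gives a result that should be compared with Theorem C.

\begin{cor}\label{C3}
For an arbitrary Banach space $X$, the following three properties are equivalent.
\begin{enumerate}
\item[(i)] $X$ is isomorphic to a Hilbert space.
\item[(ii)] $\|\mathcal G_{L_0}^X(f)\|_{L^2(\mu)}\le C\|f\|_{L^2_X(\mu)}$.
\item[(iii)] $\|\,|\mathcal R_{L_0}f|_X\|_{L^2(\mu)}\le C\|f\|_{L^2_X(\mu)}$.
\end{enumerate}
\end{cor}

By a K\"othe function space over a $\sigma$-finite measure $\nu$ we mean a Banach order ideal of measurable functions that contains a strictly positive function. It has the Fatou property if every norm bounded sequence $0\le e_n\uparrow e$ has its limit in the space, with $\|e_n\|\uparrow\|e\|$. A K\"othe function space $E$ has the \emph{Hardy-Littlewood property} if the lattice maximal operators
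$$w\mapsto\sup_{\rho\in J}\frac1{2\rho}\int_{x-\rho}^{x+\rho}|w(y)|\,dy,\qquad J\subset(0,\infty)\text{ finite},$$
are uniformly bounded on $L^r_E(\R)$ for some, or equivalently for all, $1<r<\infty$ (\cite{GMT}). The Calder\'on product $(L^1)^{1/2}E^{1/2}$ is the K\"othe function space with norm
$$\|z\|=\inf\Big\{\Big(\int\frac{z^2}{e}\,d\nu\Big)^{1/2}:\ e\ge0,\ \|e\|_E\le1\Big\}.$$
If $f$ takes values in a K\"othe function space, then $|\mathcal R_Lf|$ and
$$g_L(f)=\Big(\int_0^\infty|t\nabla P_tf|^2\frac{dt}t\Big)^{1/2}$$
are computed pointwise in the lattice variable. Our main result is the following.

\begin{thm}\label{T4}
For a K\"othe function space $X$, conditions (i) to (v) are equivalent.
\begin{enumerate}
\item[(i)] $X=(L^1)^{1/2}E^{1/2}$, with equivalent norms, for a K\"othe function space $E$ with the Fatou and Hardy-Littlewood properties.
\item[(ii)] For every $1<p<2$ there is $C>0$ such that $\|\,|\mathcal R_Lf|\,\|_{L^p_X(\mu)}\le C\|f\|_{L^p_X(\mu)}$ for every weighted Laplacian $L$.
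\item[(iii)] For every $1<p<2$ there is $C>0$ such that $\|g_L(f)\|_{L^p_X(\mu)}\le C\|f\|_{L^p_X(\mu)}$ for every weighted Laplacian $L$.
\item[(iv)] The inequality in (ii) holds for $L=L_0$ and some $1<p<2$.
\item[(v)] The inequality in (iii) holds for $L=L_0$ and some $1<p<2$.
\end{enumerate}
\end{thm}

\noindent{\bf Remark.} Condition (i) holds for $X=L^q$, $1<q\le2$, with $E=L^{q/(2-q)}$. It also holds for $X=\ell^{4/3}(\ell^2)$, with $E=\ell^2(\ell^\infty)$. It fails for $X=\ell^2(\ell^{4/3})$, which is UMD and has cotype $2$. Indeed, by Section \ref{S43} it would give the Hardy-Littlewood property of $\ell^\infty(\ell^2)$, and this was disproved in \cite{NVW}. For UMD spaces that are not lattices, our proof shows that $(\mathrm D_{p'})$ for $X^*$ is necessary for the Riesz transform estimate. We do not know whether it is sufficient.

\medskip
The Hardy-Littlewood condition in Theorem \ref{T4} was used by van Neerven, Veraar and Weis \cite{NVW} for stochastic convolutions, and \eqref{Dq} is a dyadic relative of the $R$-boundedness property studied there. In the proof of Theorem \ref{T1} we follow \cite{OSS} and \cite{CJLL} in discarding a potential supported in an exceptional set. We do this with a positive linear operator instead of an obstacle problem, and we estimate that operator by splitting paths into excursions. The sufficiency part of Theorem \ref{T2} uses the backward martingale of Lyons and Zheng \cite{LZ}, which was brought into Banach space theory in \cite{NPSS}. For the scalar link between spatial square functions and $R$-boundedness see \cite{CO}. The weight $e^{V_0}$ is concentrated near a sequence of metric graphs, in the spirit of \cite{EP}.

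We use the standard facts on random sums in \cite{HNVW} and on function lattices in \cite{LT} and \cite{Za}. The value of $C$ may vary from line to line.

\section{Proof of Theorem \ref{T1}}

In this section, inequalities between power series in $Q$ are understood coefficientwise. We fix a measurable set $G$ and put $\tau=\min\{n\ge0:Z_n\in G\}$.

\subsection{A mean value formula}
Let $(1-z)^{-1/2}=\sum a_kz^k$. Then $a_k=(1-\frac1{2k})a_{k-1}$ is comparable to $(k+1)^{-1/2}$, and $(1-z)^{1/2}=1-\sum_{k\ge1}\frac{a_{k-1}}{2k}z^k$. We define
$$\psi_0=1,\qquad\psi_n(z)=\sum_{k\ge0}\frac{n\,a_na_k}{n+k}\,z^k,\quad n\ge1 .$$
Since $na_na_k-(n+1)a_{n+1}a_{k-1}=-(n+k)a_na_{k-1}/(2k)$ for $k\geq1$, we have
\begin{equation}\label{rec}
\psi_n(z)-z\psi_{n+1}(z)=a_n(1-z)^{1/2},\qquad n\ge0 .
\end{equation}
In particular $\psi_n(1)=1$, and $\Psi_n=\psi_n(Q)$ is a Markov operator. With $K=\one_{G^c}Q$, consider the positive operator
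$$Bg(x)=\E_x\big[\Psi_\tau g(Z_\tau);\,\tau<\infty\big]=\sum_{n\ge0}K^n\one_G\Psi_ng(x).$$
It is the analogue for $Q$ of the operator that compares the spectral and the restricted fractional Laplacians of a domain (see \cite{MN}).

\begin{lem}\label{L21}
We have $\|B\|_{L^2\to L^2}\le4$. If $g\in L^2(\mu)$ is orthogonal to $\ker\Lambda$ and $\Lambda^{1/2}g=0$ on $G^c$, then $Bg=g$.
\end{lem}

\begin{proof}
By \eqref{rec}, $K^n\Psi_n-K^{n+1}\Psi_{n+1}=K^n\one_G\Psi_n+a_nK^n\one_{G^c}\Lambda^{1/2}$. Summing over $n<N$ gives
\begin{equation}\label{tel}
I=\sum_{n<N}K^n\one_G\Psi_n+U_N+K^N\Psi_N,\qquad U_N=s_N(Q')\one_{G^c}\Lambda^{1/2},
\end{equation}
where $s_N(z)=\sum_{n<N}a_nz^n$ and $Q'$ is the compression of $Q$ to $L^2(G^c)$. Now $U_NU_N^*=(I-Q')s_N(Q')^2$. Moreover $0\le s_N(z)\le(1-z)^{-1/2}$ on $[0,1)$ and $0\le s_N\le1$ on $[-1,0]$. Hence $\|U_N\|\le\sqrt2$, and the first assertion follows from \eqref{tel} by monotone convergence.

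The coefficients of $\psi_N$ decrease, so $|\psi_N(z)|\le2a_N/(1-z)\to0$ for $-1\le z<1$. For $g$ as in the statement, the spectral theorem gives $\Psi_Ng\to0$ in $L^2$. As $U_Ng=0$, \eqref{tel} yields $g=Bg$.
\end{proof}

\subsection{A trace inequality}
For $n\ge1$ let
$$S_n=\frac1n\sum_{k<n}Q^k,\qquad A_n=\frac1{\sqrt n}\sum_{k<n}\frac{Q^k}{\sqrt{k+1}},$$
so that $S_n\le A_n$. For $g\ge0$ let $g^*=\sup_nS_ng$. The maximal ergodic theorem gives $\|g^*\|_2\le2\|g\|_2$. The $k$-th coefficient of $\Psi_n$ is comparable to $\sqrt n\,(n+k)^{-1}(k+1)^{-1/2}$. Therefore
\begin{equation}\label{har}
\Psi_n\le C\Psi_m\qquad\text{if }n,m\ge1\text{ and }1/2\le n/m\le2 .
\end{equation}
Separating $k<n$ from $k\ge n$, we also get $\Psi_n\le CA_n+CS_n\sum_{j\ge0}\sqrt n\,(n+j)^{-3/2}Q^j$. The coefficients of the last series decrease and have bounded sum. Thus
\begin{equation}\label{dom}
\Psi_ng\le CA_ng^*,\qquad g\ge0,\ n\ge1 .
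\end{equation}

The next lemma is a multiscale version of the form bound for measures with bounded potential (compare \cite{SV}).

\begin{lem}\label{L22}
If $\pi_n\ge0$ and $\sum_{n\ge1}S_{2n}\pi_n\le1$, then $\sum_n\int|A_ng|^2\pi_n\,d\mu\le C\|g\|_2^2$.
\end{lem}

\begin{proof}
We first check that
\begin{equation}\label{ker}
A_nA_m\le C\big(\sqrt{n/m}\;S_{2n}+S_nA_m\big),\qquad n\le m .
\end{equation}
The $k$-th coefficient on the left is $(nm)^{-1/2}\sum_{i\in J}(i+1)^{-1/2}(k-i+1)^{-1/2}$, where $J=\{0\le i<n:0\le k-i<m\}$. The sum is bounded, which settles the case $k<2n$. If $k\ge2n$, then $k-i+1$ is comparable to $k$, and $J$ is a final segment of $[0,n)$. So $\sum_J(i+1)^{-1/2}\le2|J|n^{-1/2}$, and the coefficient is at most $C|J|n^{-1}(mk)^{-1/2}$. This is comparable to the $k$-th coefficient of $S_nA_m$.

Take finitely many functions $\varphi_n\ge0$ with $\sum\int\varphi_n^2\pi_n\,d\mu\le1$, and let $\sigma_n=\varphi_n\pi_n$. Since $\pi_n\le2n$, we have $\sigma_n\in L^2$. By duality, it suffices to bound the $L^2$ norm of $F=\sum A_n\sigma_n$. Put $F_0=\sum S_n\sigma_n$. The Cauchy-Schwarz inequality gives $F_0^2\le(\sum S_n\pi_n)\sum S_n(\varphi_n^2\pi_n)$, whence $\|F_0\|_2^2\le2$. By \eqref{ker},
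$$\|F\|_2^2\le C\sum_{n\le m}\sqrt{n/m}\,\langle S_{2n}\sigma_m,\sigma_n\rangle+C\langle F_0,F\rangle .$$
We use $2\sqrt{n/m}\,\varphi_n(x)\varphi_m(y)\le\frac nm\varphi_n(x)^2+\varphi_m(y)^2$ and the symmetry of $S_{2n}$. The double sum is then at most
$$\frac12\sum_n\int\varphi_n^2\pi_n\sum_{m\ge n}\frac nmS_{2n}\pi_m\,d\mu+\frac12\sum_m\int\varphi_m^2\pi_m\sum_{n\le m}S_{2n}\pi_n\,d\mu\le1,$$
because $\frac nmS_{2n}\le S_{2m}$. Hence $\|F\|_2^2\le C+C\|F\|_2$.
\end{proof}

\subsection{A weighted estimate for $B$}

\begin{prop}\label{P23}
If $b>1$ and $\mathcal M_bv\le1$ on $G$, then $\int|Bg|^2v\,d\mu\le C_b\|g\|_2^2$.
\end{prop}

\begin{proof}
We may assume $g\ge0$. On $G$ we have $v\le1$ and $Bg=g$, so only the integral over $G^c$ has to be estimated.

Write $v_k=v(Z_k)$. An \emph{excursion} is a piece of path $(Z_\ell,\dots,Z_{\ell+\rho})$, with $2\le\rho<\infty$, whose endpoints lie in $G$ and whose other points do not. Let $\mathbf n$ be the restriction of $\PP$ to the event that an excursion starts at time $0$. The distribution of this excursion under $\mathbf n$ is invariant under reversal. Given $Z_0$, the past and the future are independent and have the same law. So, if $\Phi\ge0$ is a function of $(Z_0,\dots,Z_\tau)$ that vanishes when $\tau=\infty$, stationarity gives
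\begin{equation}\label{exc}
\int_{G^c}(\E_x\Phi)^2v(x)\,d\mu(x)=\int\sum_{i=1}^{\rho-1}v_i\,\Phi(Z_i,Z_{i-1},\dots,Z_0)\,\Phi(Z_i,Z_{i+1},\dots,Z_\rho)\,d\mathbf n .
\end{equation}
Call $(Z_0,\dots,Z_\tau)$ \emph{light} if $\sum_{k<\tau}v_k^b\le12\tau$. On $G^c$ we split $B=B_1+B_2$, where $B_1$ is the contribution of the light paths.

\smallskip
\emph{The operator $B_1$.} Fix an excursion starting at $0$, and put $h_i=\Psi_ig(Z_0)\Psi_{\rho-i}g(Z_\rho)$. Let $J$ be the set of those $i$ for which both paths in \eqref{exc} are light. Considering the largest element of $J\cap[1,m]$, we see that $\sum_{i\in J,\,i\le m}v_i\le12m$ for all $m$. If $i\le\rho/2$, then \eqref{har} gives $h_i\le C\sum_{i/2\le j\le i}h_j/j$. Hence
$$\sum_{i\in J,\ i\le\rho/2}v_ih_i\le C\sum_{j=1}^{\rho-1}\frac{h_j}j\sum_{i\in J,\ i\le2j}v_i\le C\sum_{j=1}^{\rho-1}h_j .$$
The indices $i>\rho/2$ are treated symmetrically. Using \eqref{exc} twice, the second time with the weight $1$, and then Lemma \ref{L21}, we obtain
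$$\int_{G^c}(B_1g)^2v\,d\mu\le C\int_{G^c}(Bg)^2d\mu\le C\|g\|_2^2 .$$

\emph{The operator $B_2$.} Call an excursion \emph{heavy} if the sum of $v^b$ over its interior points exceeds $6\rho$. This is the case whenever, for some $i$, neither path in \eqref{exc} is light. Let $\alpha=\frac12(1-\frac1b)$. We apply \eqref{exc}, \eqref{dom}, the inequality $2yy'\le\lambda y^2+\lambda^{-1}y'^2$ with $\lambda=(\frac i{\rho-i})^\alpha$, and the invariance under reversal. This gives
$$\int_{G^c}(B_2g)^2v\,d\mu\le C\sum_{i\ge1}\int(A_ig^*)^2\pi_i\,d\mu,$$
where
$$\pi_i(x)=\E_x\Big[v_i\Big(\frac i{\rho-i}\Big)^\alpha;\ \text{a heavy excursion of length $\rho>i$ starts at time }0\Big].$$
By Lemma \ref{L22}, it remains to bound $\beta_N=\sum_{i\le N}S_{2i}\pi_i$ uniformly in $N$. Each $\beta_N$ is a bounded function, since $\pi_i$ vanishes off $G$ and $\pi_i\le i^\alpha(i+1)$ on $G$. By the Markov property,
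$$\beta_N(x)=\E_x\sum_{e\text{ heavy}}w(e),\qquad w(e)=\sum_{\ell/2<i<\rho,\ i\le N}\frac{v_{\ell+i}}{2i}\Big(\frac i{\rho-i}\Big)^\alpha,$$
where $\ell\ge0$ is the starting time and $\rho$ the length of the excursion $e$. Call $e$ \emph{relevant} if it is heavy and $\ell<2\rho$. Only relevant excursions contribute to $\beta_N$.

Let $\Xi=\sup_n\frac1n\sum_{k<n}v_k^b$. We claim that $w(e)\le C_b\Xi^{1/b}$. In the sum defining $w(e)$ we have $\ell+i<3i$. Thus the terms with $i\le\rho/2$ and $2^j\le i<2^{j+1}$ add up to at most $C(2^j/\rho)^\alpha\Xi^{1/b}$, and we can sum over $2^j\le\rho$. By H\"older's inequality, the terms with $i>\rho/2$ add up to at most
$$\Big(\frac1\rho\sum_{k<3\rho}v_k^b\Big)^{1/b}\Big(\frac1\rho\sum_{j=1}^{\rho}\sqrt{\rho/j}\Big)^{1-1/b}\le C\,\Xi^{1/b}.$$
This proves the claim.

Let $x\in G$, so that $\E_x\Xi\le1$. If there is a relevant excursion, then $\Xi>2$, and this has $\PP_x$-probability at most $1/2$. The end $\sigma$ of the first relevant excursion is a stopping time, and $Z_\sigma\in G$. Moving the origin of time to $\sigma$ can only increase $w(e)$ for the later excursions. The strong Markov property therefore gives
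$$\beta_N(x)\le C_b\,\E_x\Xi^{1/b}+\tfrac12\sup_G\beta_N,\qquad x\in G .$$
So $\sup_G\beta_N\le2C_b$. For $x\notin G$ we move the origin of time to $\tau$ and get $\beta_N(x)\le\sup_G\beta_N$.
\end{proof}

\subsection{End of the proof}
Fix $1<a<b$ and $\lambda>0$, and set
$$G=\{\mathcal M_bv\le\lambda\},\qquad v_\lambda=\tfrac12\max\{1,(v/\lambda)^a\}.$$
Then $\mathcal M_{b/a}v_\lambda\le1$ on $G$. Let $\zeta\in L^2(\PP)$ be supported in $\{Z_0,Z_1\in G\}$, and let $g=R^*\zeta$. Then $g\perp\ker\Lambda$, and $\langle\Lambda^{1/2}g,u\rangle=\langle\zeta,du\rangle=0$ for every $u\in L^2$ supported in $G^c$. Lemma \ref{L21} gives $g=Bg$. By Proposition \ref{P23},
$$|\langle Rf,\zeta\rangle|^2=|\langle f,Bg\rangle|^2\le C\|\zeta\|_2^2\int\frac{f^2}{v_\lambda}\,d\mu .$$
Consequently
$$\E\big[|Rf|^2;\ \mathcal M_bv(Z_0)\le\lambda,\ \mathcal M_bv(Z_1)\le\lambda\big]\le C\int f^2\min\{1,(\lambda/v)^a\}\,d\mu .$$
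Integration against $\lambda^{-2}d\lambda$ on $(0,\infty)$ proves Theorem \ref{T1}.\hfill$\square$

\section{Proofs of Theorem \ref{T2} and Corollary \ref{C3}}

\subsection{From chains to manifolds}\label{S31}
Let $L$ be a weighted Laplacian and $\eta>0$. The kernel $(I+\eta L)^{-1}$ is symmetric and sub-Markov. To make it Markov, we pass to $M\times\{\pm1\}$, with the uniform probability on the second factor. The chain moves according to this kernel and keeps its sign. With the missing probability it keeps its position and chooses a new sign uniformly. We identify a function $u$ on $M$ with the odd function $(x,\pm1)\mapsto\pm u(x)$. On such functions,
\begin{equation}\label{Lam}
\Lambda=\eta L(I+\eta L)^{-1}.
\end{equation}
For $1<p\le2$ and $u\in\operatorname{Dom}(L^{1/2})\otimes X$ we have
\begin{equation}\label{lim}
\big\|\,|\nabla u|_X\big\|_{L^p(\mu)}\le C\liminf_{\eta\to0}\eta^{-1/2}\|du\|_{L^p_X(\PP)},
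\end{equation}
with an absolute constant. It suffices to prove this with $x$ and $Z_0$ restricted to a compact set. If $u\in C_c^\infty(M)\otimes X$, It\^o's formula shows that under $\PP_x$ the variable $\eta^{-1/2}du$ converges in law to $\sqrt{2\mathbf e}\,\partial_\xi u(x)$, where $\mathbf e$ is a standard exponential variable independent of $\xi$. The estimate then follows from Fatou's lemma and the equivalence of Gaussian moments. The general case follows by density, since $p\le2$ and $\eta^{-1/2}\|du\|_2\le\sqrt2\|\nabla u\|_2$ for scalar $u$.

\subsection{Proof of Theorem \ref{T2}, (i) $\Rightarrow$ (ii)}
Put $Y=X^*$ and $q=p'$. We first work with an arbitrary reversible chain. Given numbers $|c_{k,i}|\le1$, let
$$N_k=2^{-k/2}\sum_{0\le i<2^k}c_{k,i}\,Q^i(I+Q),\qquad k\ge0 .$$
We claim that, for finite sums,
\begin{equation}\label{Rb}
\Big\|\sum_k\eps_k\,dN_kf_k\Big\|_{L^p_X(\PP)}\le C\Big\|\sum_k\eps_kf_k\Big\|_{L^p_X(\mu)} .
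\end{equation}
Let $\zeta_k=\zeta_k(Z_0,Z_1)\in L^q_Y(\PP)$ be antisymmetric in its two arguments, and let $h_k(x)=\E_x\zeta_k$. Then $\E\langle du,\zeta_k\rangle=-2\int\langle u,h_k\rangle d\mu$. Since $du$ is antisymmetric and UMD spaces are $K$-convex, \eqref{Rb} follows by duality from
\begin{equation}\label{Rd}
\Big\|\sum_k\eps_kN_kh_k\Big\|_q\le C\Big\|\sum_k\eps_k\zeta_k\Big\|_q .
\end{equation}

Define $y_k(i)=\zeta_k(Z_i,Z_{i+1})+h_k(Z_{i+1})$ for $i\in\mathbb Z$. Reversibility gives $\E[y_k(i)\mid Z_{i+1},Z_{i+2},\dots]=0$, so these are reversed martingale differences in $i$. Also $\E[y_k(i)\mid Z_0]=Q^i(I+Q)h_k(Z_0)$ for $i\ge0$. Let $J_0=\{0\}$ and $J_l=[2^{l-1},2^l)\cap\mathbb Z$ for $l\geq1$, and write $k=l+m$. The sets $J_l$ are disjoint, so the UMD property of $Y$ gives
\begin{equation}\label{umd}
\Big\|\sum_k\eps_kN_kh_k\Big\|_q\le C\sum_{m\ge0}2^{-m/2}\Big\|\sum_l2^{-l/2}\sum_{i\in J_l}\eps_i\,y_{l+m}(i)\Big\|_q .
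\end{equation}
Fix $m$ and a large $n$. Apply \eqref{Dq} with the function $j\mapsto y_{l+m}(j)$ placed at level $l+1$, and integrate with respect to $\PP$. For each $\omega$, shift time by $\omega$, using stationarity, and delete the terms with $j-\omega\notin J_l$. We get
$$2^{-n}\sum_{\omega\in\Omega_n}\Big\|\sum_l2^{-l/2}\sum_{i\in J_l}\one_{I_{l+1}(\omega)}(\omega+i)\,\eps_i\,y_{l+m}(i)\Big\|_q^q\le C\Big\|\sum_l\eps_l\,y_{l+m}(0)\Big\|_q^q\le C\Big\|\sum_k\eps_k\zeta_k\Big\|^q_q .$$
The average in $\omega$ of each indicator is at least $1/2$. By Jensen's inequality and the contraction principle, each norm on the right of \eqref{umd} is at most $C\|\sum\eps_k\zeta_k\|_q$. This proves \eqref{Rd} and \eqref{Rb}.

For $n=2^k$ we have $I=\frac1n\sum_{i<n}Q^i+\sum_{i<n}\frac{n-1-i}nQ^i\Lambda$. Together with $2I=(I+Q)+\Lambda$, this gives
$$2\cdot2^{k/2}u=N_ku+N_k'(2^k\Lambda u)+2^{-k/2}(2^k\Lambda u),$$
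where $N_k$ and $N_k'$ are of the form considered above. Since $\|du\|_p\le2\|u\|_p$, we deduce from \eqref{Rb} that
\begin{equation}\label{mult}
\Big\|\sum_j\eps_j\sqrt{s_j}\,du_j\Big\|_p\le C\Big\|\sum_j\eps_ju_j\Big\|_p+C\Big\|\sum_j\eps_js_j\Lambda u_j\Big\|_p
\end{equation}
when $s_j=2^j$. The same holds for arbitrary $s_j\ge1$. Indeed, the contraction principle reduces it to powers of $2$, and then we apply the known case to the functions $\sum_{s_j=2^k}\eps_ju_j$.

Now take the chain of Section \ref{S31} and $s_j=t_j^2/\eta$, and let $\eta\to0$. By \eqref{Lam} and \eqref{lim},
$$\Big\|\,\Big|\sum_j\eps_jt_j\nabla u_j\Big|_X\Big\|_p\le C\Big\|\sum_j\eps_ju_j\Big\|_p+C\Big\|\sum_j\eps_jt_j^2Lu_j\Big\|_p,\qquad u_j\in\operatorname{Dom}(L)\otimes X .$$
Replacing $u_j$ by $|\gamma_j|u_j$, we get the same inequality with Gaussian coefficients.

Let $u_t=t\partial_tP_tf$. As functions of $t>0$, $u_t$ and $t^2Lu_t=t^3\partial_t^3P_tf$ are smooth in $L^p$, and $t\nabla u_t$ is smooth in $L^2$. Riemann sums on compact intervals, Fatou's lemma and Theorem A give
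$$\Big\|\big(\E\|t\partial_\xi u_t\|^2_{\gamma(H,X)}\big)^{1/2}\Big\|_p\le C\sum_{k\in\{1,3\}}\big\|\,\|t^k\partial_t^kP_tf\|_{\gamma(H,X)}\big\|_p\le C\|f\|_{L^p_X(\mu)} .$$
Finally, $t\nabla P_tf=-\int_1^\infty(s\nabla u_s)|_{s=at}\,a^{-2}da$, and dilations are isometries of $H$. Minkowski's inequality yields (ii). The implication (ii) $\Rightarrow$ (iii) is trivial.

\subsection{The operator $L_0$}\label{S33}

\emph{A family of finite chains.} Let $n\ge1$ and $\delta=1/N$, where $N\ge8$ is even. Put $\alpha_k=2\pi\delta^{k+1}$ for $0\le k\le n$. The states are the pairs $(\omega,\theta)$, where $\omega\in\Omega_n$ and
$$\theta=(\theta_{k,j})_{0\le k\le n,\ j\in\Omega_n},\qquad\theta_{k,j}\in\alpha_k\mathbb Z/2\pi\mathbb Z .$$
With probability $1/2$ the chain performs a \emph{rotation}: for every $k$, the coordinate $\theta_{k,\omega}$ is replaced by $\theta_{k,\omega}+\eps_k\alpha_k$, and nothing else changes. Otherwise $\theta$ stays fixed and $\omega$ moves according to the Markov operator $I-\sum_{l=1}^n\delta^{2l+1}(I-\mathsf E_l)$. The resulting kernel $Q$ is symmetric for the uniform probability. It satisfies
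$$2(I-Q)\big[\psi(\omega)\cos\theta_{k,j}\big]=(D_{k,j}\psi)(\omega)\cos\theta_{k,j},\qquad
D_{k,j}=(1-\cos\alpha_k)\one_{\{j\}}+\sum_{l=1}^n\delta^{2l+1}(I-\mathsf E_l).$$
The matrices $D_{k,j}$ are positive definite, with norms less than $1$ that tend to $0$ with $\delta$. Choose an orthonormal basis of eigenvectors $\psi$ for each of them, and list the functions $\psi(\omega)\cos\theta_{k,j}$ as $(\phi_i)$. Their number depends only on $n$. We have $Q\phi_i=(\cos\kappa_i)\phi_i$ with $0<\kappa_i<\pi/2$, and $2(1-\cos\kappa_i)$ is the corresponding eigenvalue of $D_{k,j}$.

\smallskip
\emph{Metric graphs.} Let $\Gamma(n,\delta)$ be the graph with one edge of length $1$ for each ordered pair of states $(a,a')$ such that $Q(a,a')>0$. Let $m$ be the probability measure whose density on this edge is proportional to $Q(a,a')$. We extend each $\phi=\phi_i$, with $\kappa=\kappa_i$, to the edge by
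$$\phi(s)=\phi(a)\cos\kappa s+\frac{\phi(a')-\phi(a)\cos\kappa}{\sin\kappa}\,\sin\kappa s,\qquad0\le s\le1 .$$
The equation $Q\phi=(\cos\kappa)\phi$ says that the weighted sum of the outgoing derivatives vanishes at every vertex. Hence, for Lipschitz functions $\varphi$ on the graph,
\begin{equation}\label{eig}
\int\phi'\varphi'\,dm=\kappa^2\int\phi\varphi\,dm .
\end{equation}
Also $\|\phi(a')-\phi(a)\|_{L^2(m)}\le\kappa$. Thus, in $L^2(m)$,
\begin{equation}\label{edge}
\phi=\phi(a)+O(\kappa),\qquad\phi'/\kappa=(\phi(a')-\phi(a))/\kappa+O(\kappa).
\end{equation}

\emph{The weight.} Let $(\Gamma_\ell,m_\ell)_{\ell\ge1}$ be a sequence in which every $\Gamma(n,\delta)$ occurs infinitely often. Take disjoint open unit balls $O_\ell\subset\R^3$ that tend to infinity. Draw $\Gamma_\ell$ in $O_\ell$, with smooth arcs of length $1$ that meet only at their endpoints, and let $\mathbf t$ be the unit tangent vector.

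Each $\phi=\phi_i$ can be approximated in $H^1(\Gamma_\ell)$ by functions that are smooth on the edges and constant near the vertices. Such a function has an extension in $C_c^\infty(O_\ell)$ that is constant on small balls around the vertices and on small discs normal to the arcs. So there are functions $\tilde\phi_i\in C_c^\infty(O_\ell)$ and a smooth probability density $\varrho_\ell$, with $\operatorname{supp}(m_\ell*\varrho_\ell)\subset O_\ell$, such that
\begin{equation}\label{app}
\|\tilde\phi_i(\cdot+y)-\phi_i\|_{L^2(m_\ell)}+\|\nabla\tilde\phi_i(\cdot+y)-\phi_i'\mathbf t\|_{L^2(m_\ell)}\le1/\ell,\qquad y\in\operatorname{supp}\varrho_\ell .
\end{equation}
Choose a smooth function $w_0>0$ on $\R^3$, so small on each $O_\ell$ that $\int(|\tilde\phi_i|+|\tilde\phi_i|^2+|\nabla\tilde\phi_i|^2)w_0\,dx\le\ell^{-2}$ for the functions attached to $\Gamma_\ell$. We define
$$e^{V_0}=w_0+\sum_\ell m_\ell*\varrho_\ell .$$

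Given vectors $x_k(\omega,j)\in X$, which vanish unless $j\in I_k(\omega)$, we write
$$\bar x_k(j)=2^{-k/2}\sum_{\omega\in I_k(j)}x_k(\omega,j),\qquad
\mathcal N_p(x)=\Big\|\sum_{k,j}\eps_{k,j}\,x_k(\omega,j)\Big\|_{L^p_X(\Omega_n)} .$$

\begin{prop}\label{P31}
Let $X$ be a Banach space and $1<p\le2$. If $\mathcal G^X_{L_0}$ or $f\mapsto|\mathcal R_{L_0}f|_X$ is bounded from $L^p_X(\mu)$ into $L^p(\mu)$, then
\begin{equation}\label{prim}
\Big\|\sum_k\eps_k\bar x_k\Big\|_{L^p_X(\Omega_n)}\le C\mathcal N_p(x),
\end{equation}
with $C$ independent of $n$ and $x$. If $X$ is a K\"othe function space and $g_{L_0}$ or $f\mapsto|\mathcal R_{L_0}f|$ is bounded on $L^p_X(\mu)$, the same holds with $(\sum_k\bar x_k^2)^{1/2}$ in place of $\sum_k\eps_k\bar x_k$.
\end{prop}

\begin{proof}
We treat the two operators together. Either $\mathcal T=\mathcal R_{L_0}$ and $e(\kappa)=1\in\R$, or $\mathcal T=2t\nabla P_t$ and $e(\kappa)=2t\kappa e^{-t\kappa}\in H$. In both cases $e(\kappa)$ is a unit vector. Tensors are measured in the Gaussian norm or in the lattice norm, according to the hypothesis. Both norms satisfy $\|h\otimes z\|=|h|\,\|z\|$.

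\emph{Step 1.} We show that, on every $\Gamma(n,\delta)$ and with a uniform constant,
\begin{equation}\label{graph}
\Big\|\sum_i\kappa_i^{-1}\phi_i'\;e(\kappa_i)\otimes z_i\Big\|_{L^p(m)}\le C\Big\|\sum_i\phi_iz_i\Big\|_{L^p_X(m)},\qquad z_i\in X .
\end{equation}
Let $\ell\to\infty$ along the copies of this graph, and fix $\phi=\phi_i$. For $\varphi\in C_c^\infty(\R^3)$, apply \eqref{eig} to $\varphi(\cdot+y)$, use \eqref{app}, and average against $\varrho_\ell$. By the choice of $w_0$,
$$\Big|\int(\nabla\tilde\phi\cdot\nabla\varphi-\kappa^2\tilde\phi\varphi)\,d\mu\Big|\le\frac C\ell\,\|(I+L_0)^{1/2}\varphi\|_2 .$$
So $\|(I+L_0)^{-1/2}(L_0-\kappa^2)\tilde\phi\|_2\to0$, and therefore $\|(I-\kappa^{-1}L_0^{1/2})\tilde\phi\|_2\to0$. Moreover,
$$\|\mathcal T\tilde\phi-\kappa^{-1}e(\kappa)\nabla\tilde\phi\|_2\le2\|(I-\kappa^{-1}L_0^{1/2})\tilde\phi\|_2 .$$
For the Riesz transform this holds because it is an $L^2$ contraction. For the other operator it follows from the spectral theorem and the identity
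$$4a^2\int_0^\infty t\,(e^{-ta}-e^{-t\kappa})^2dt=\Big(1-\frac a\kappa\Big)^2\,\frac{a^2+4a\kappa+\kappa^2}{(a+\kappa)^2},\qquad a>0 .$$
Apply the hypothesis to $\sum\tilde\phi_iz_i$, and on the left side replace $\mu$ by the smaller probability measure $m_\ell*\varrho_\ell$. Since $p\le2$, the $L^2$ errors disappear in the limit, and \eqref{app} gives \eqref{graph}.

\emph{Step 2.} Fix $n$ and $x$, and let $\delta\to0$. Expand each $x_k(\cdot,j)$ in the eigenbasis of $D_{k,j}$. At the vertices,
$$\sum_{k,j}x_k(\omega,j)\cos\theta_{k,j}=\sum_i\phi_iz_i,$$
and the vectors $z_i$ stay bounded. The variables $\cos\theta_{k,j}$ are independent and symmetric. By \eqref{edge} and the contraction principle, the right side of \eqref{graph} is at most $C\mathcal N_p(x)+o(1)$.

To estimate the left side, write
$$(1-\cos\alpha_k)^{-1}D_{k,j}=\one_{\{j\}}+W_\delta+o(1),$$
where $W_\delta$ collects the terms with $l\le k$. The matrix $W_\delta$ vanishes on the range of $\mathsf E_k$ and is at least $c/\delta$ on its orthogonal complement. So the bounded part of the spectrum, with its spectral projections, converges to that of the compression of $\one_{\{j\}}$ to the range of $\mathsf E_k$. This compression has rank one, with eigenvalue $2^{-k}$ and eigenvector $\one_{I_k(j)}$. The normalized eigenvalues thus fall into three groups.
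\begin{itemize}
\item Those that tend to $\infty$. Here $\alpha_k/\kappa_i\to0$, while $|\phi_i(a')-\phi_i(a)|=O(\alpha_k)$ on the rotation edges.
\item Those that tend to $0$. Here $z_i\to0$, because $x_k(\cdot,j)$ is supported in $I_k(j)$.
\item One that tends to $2^{-k}$. Here $\kappa_i/\alpha_k\to2^{-(k+1)/2}$, and the corresponding component of $x_k(\cdot,j)$ tends to $2^{-k/2}\bar x_k(j)\one_{I_k(j)}$. We write $e_{k,j}$ for this $e(\kappa_i)$.
\end{itemize}
By \eqref{edge}, on the rotation edges the function on the left of \eqref{graph} equals
$$-\sqrt2\,\sum_k\eps_k\sin\theta_{k,\omega}\;e_{k,\omega}\otimes\bar x_k(\omega)+o(1)\qquad\text{in }L^2(m).$$
These edges have total mass $1/2$, and on them $\omega$, $\theta$ and $(\eps_k)$ are independent and uniform.

Fix $\omega$. In the Gaussian norm, the unit vectors $e_{k,\omega}$ correspond to standard Gaussian variables $\gamma_k$, possibly correlated. The signs $\eps_k$ allow us to replace $\gamma_k\sin\theta_{k,\omega}$ by its modulus, whose mean is bounded below. Jensen's inequality and the contraction principle then give the lower bound $c\,\E\|\sum\eps_k\bar x_k(\omega)\|$, and \eqref{prim} follows from Kahane's inequality. In the lattice norm, Jensen's inequality and the Khintchine inequality in Hilbert space give the lower bound $c\|(\sum\bar x_k(\omega)^2)^{1/2}\|_X$.
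\end{proof}

\subsection{Proof of Theorem \ref{T2}, (iii) $\Rightarrow$ (i)}
For $y_k:\Omega_n\to X^*$ we have
\begin{equation}\label{adj}
\sum_{j}\sum_k\langle\bar x_k(j),y_k(j)\rangle=\sum_\omega\sum_k\sum_{j\in I_k(\omega)}\langle x_k(\omega,j),2^{-k/2}y_k(j)\rangle .
\end{equation}
Since $X$ is $K$-convex, the inequality dual to \eqref{prim} is \eqref{Dq} with $Y=X^*$ and $q=p'$.\hfill$\square$

\subsection{Proof of Corollary \ref{C3}}
For Hilbert spaces, (ii) and (iii) follow from the spectral theorem. Conversely, each of them gives \eqref{prim} with $p=2$. We use it twice, setting all unspecified entries equal to zero.

First take $x_n(\omega,j)=z_j$. Then $\bar x_n(j)=2^{n/2}z_j$, and we obtain $\sum\|z_j\|^2\le C\,\E\|\sum\eps_jz_j\|^2$.

Next take $x_k(\omega,0)=2^{-k/2}z_k$ for $2^{k-1}\le\omega<2^k$ and $1\le k\le n$. Then $\bar x_k(0)=z_k/2$, and we obtain $\E\|\sum\eps_kz_k\|^2\le C\sum\|z_k\|^2$.

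Thus $X$ has type $2$ and cotype $2$, and Kwapie\'n's theorem gives (i).\hfill$\square$

\section{Proof of Theorem \ref{T4}}

The implications (ii) $\Rightarrow$ (iv) and (iii) $\Rightarrow$ (v) are trivial. In this section, $L^r_E$ denotes the space of jointly measurable functions with finite mixed norm.

\subsection{Proof of (i) $\Rightarrow$ (ii)}
The next lemma is an application of Rubio de Francia's iteration and the reverse H\"older inequality (\cite{GR}).

\begin{lem}\label{L41}
Let $E$ have the Fatou and Hardy-Littlewood properties, and let $1<r<\infty$. There are $b>1$ and $C>0$ such that $\|\mathcal M_bv\|_{L^r_E(\mu)}\le C\|v\|_{L^r_E(\mu)}$ for every reversible chain.
\end{lem}

\begin{proof}
Let $\vartheta$ be an invertible measure preserving map of a $\sigma$-finite space. For $w\ge0$ let $Uw=\sup_I|I|^{-1}\sum_{k\in I}w\circ\vartheta^k$, where $I$ runs over the intervals of $\mathbb Z$ that contain $0$. The Hardy-Littlewood property, applied to step functions, gives the maximal inequality on $\ell^r_E(\mathbb Z)$. By Calder\'on's transference and the Fatou property, $U$ is bounded on $L^r_E$, with a bound $A$ that depends only on $E$ and $r$.

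The function $W=\sum_{i\ge0}(2A)^{-i}U^iw$ satisfies $w\le W$, $\|W\|\le2\|w\|$ and $UW\le2AW$. So almost every sequence $(W\circ\vartheta^k)_k$ is an $A_1$ weight on $\mathbb Z$ with constant at most $2A$. The reverse H\"older inequality gives $b>1$ and $C$, depending only on $A$, such that
$$w^\sharp:=\sup_n\Big(\frac1n\sum_{k<n}w^b\circ\vartheta^k\Big)^{1/b}\le CW .$$
Hence $\|w^\sharp\|_{L^r_E}\le C\|w\|_{L^r_E}$.

Applied to a Bernoulli shift, this inequality and the law of large numbers show that $\|(\E w^b)^{1/b}\|_E\le C(\E\|w\|_E^r)^{1/r}$ on every probability space. Now let $\vartheta$ be the shift of the chain and $w=v(Z_0)$. Then $\mathcal M_bv(x)=(\E_x(w^\sharp)^b)^{1/b}$, and so
\[\int\|\mathcal M_bv\|_E^r\,d\mu\le C\,\E\|w^\sharp\|_E^r\le C\int\|v\|_E^r\,d\mu .\qedhere\]
\end{proof}

Let $1<p<2$ and $r=p/(2-p)$, so that $\frac1p=\frac12+\frac1{2r}$. Consider a reversible chain and a simple function $f=\sum\one_{F_i}z_i$, with the $F_i$ disjoint and $\|f\|_{L^p_X(\mu)}=1$. By (i), there are $e_i\ge0$ with $\|e_i\|_E\le1$ and $\int z_i^2/e_i\,d\nu\le C\|z_i\|_X^2$. The function $v=\sum\one_{F_i}\|z_i\|_X^{2-p}e_i$ satisfies
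$$\|v\|_{L^r_E(\mu)}\le1,\qquad\iint\frac{f^2}v\,d\nu\,d\mu\le C .$$
Take $b$ from Lemma \ref{L41} and put $W=\mathcal M_bv(Z_0)+\mathcal M_bv(Z_1)$. By (i) and H\"older's inequality,
$$\|Rf\|_{L^p_X(\PP)}\le C\Big(\E\int\frac{|Rf|^2}W\,d\nu\Big)^{1/2}\|W\|_{L^r_E(\PP)}^{1/2}\le C .$$
In the last step we used Lemma \ref{L41}, and Theorem \ref{T1} for each value of the lattice variable. By approximation, $\|Rf\|_{L^p_X(\PP)}\le C\|f\|_{L^p_X(\mu)}$ for all $f\in(L^2\cap L^p)\otimes X$.

Now let $L$ be a weighted Laplacian, $f\in(L^2\cap L^p)\otimes X$, $\lambda>0$ and $u=(\lambda+L)^{-1/2}f$. The binomial series shows that $L^{1/2}u=(I-\lambda(\lambda+L)^{-1})^{1/2}f$ has norm at most $2\|f\|$ in $L^p_X(\mu)$. For the chain of Section \ref{S31} we have
$$\eta^{-1/2}du=R\,(I+\eta L)^{-1/2}L^{1/2}u,$$
and $(I+\eta L)^{-1/2}$ is sub-Markov. Also $\|\,|\nabla u|\,\|_X\le C|\nabla u|_X$, because $|\nabla u|=\sqrt{\pi/2}\,\E|\partial_\xi u|$. Therefore \eqref{lim} gives $\|\,|\nabla u|\,\|_{L^p_X(\mu)}\le C\|f\|_{L^p_X(\mu)}$. As $\lambda\to0$, $\nabla u$ tends to $\mathcal R_Lf$ in $L^2$, and (ii) follows from Fatou's lemma.

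\subsection{Proof of (ii) $\Rightarrow$ (iii)}
For $M=\R$ and $V=0$, (ii) says that the Hilbert transform is bounded on $L^p_X(\R)$. By Bourgain's theorem $X$ is UMD, and in particular it has finite cotype. Gaussian sums in $X$ are then equivalent to lattice square functions. Applying (ii) to Gaussian sums, we see that $\mathcal R_L$ satisfies the same estimate for $X(H)$-valued functions. Since $t\nabla P_tf=-\mathcal R_L(t\partial_tP_tf)$, Theorem A gives (iii).

\subsection{Each of (iv) and (v) implies (i)}\label{S43}
By Proposition \ref{P31},
\begin{equation}\label{lat}
\Big\|\Big(\sum_k\bar x_k^2\Big)^{1/2}\Big\|_{L^p_X(\Omega_n)}\le C\mathcal N_p(x).
\end{equation}
The choice $x_n(\omega,j)=z_j$ gives $2^{n/2}\min_j\|z_j\|\le C\|\sum_{j<2^n}\eps_jz_j\|_p$. So $X$ does not contain the spaces $\ell^\infty_N$ uniformly, and it has finite cotype by the Maurey-Pisier theorem. This has two consequences (\cite[Sections 1.c and 1.d]{LT}). First, $X$ coincides with its second K\"othe dual $X''$. Second, $\mathcal N_p(x)$ is equivalent to the norm of $(\sum_{k,j}x_k(\omega,j)^2)^{1/2}$ in $L^p_X(\Omega_n)$.

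Let $Y=X'$. By \eqref{adj} and K\"othe duality, \eqref{lat} becomes
\begin{equation}\label{dd}
\Big\|\Big(\sum_k\mathsf E_k(y_k^2)\Big)^{1/2}\Big\|_{L^{p'}_Y(\Omega_n)}\le C\Big\|\Big(\sum_ky_k^2\Big)^{1/2}\Big\|_{L^{p'}_Y(\Omega_n)} .
\end{equation}
Let $F=\{a:|a|^{1/2}\in Y\}$, with the quasi-norm $\||a|^{1/2}\|_Y^2$. Keeping only the term $k=n$ in \eqref{dd}, we see that the convex hull of the unit ball of $F$ is bounded. Hence $F$ is a K\"othe function space under an equivalent norm. Put $E=F'$, which has the Fatou property. Since $Y$ has the Fatou property, the Lorentz-Luxemburg theorem (\cite[Chapter 15]{Za}) gives $E'=F$, with equivalent norms.

Inequality \eqref{dd} says that $\|\sum\mathsf E_ka_k\|\le C\|\sum a_k\|$ in $L^{p'/2}_F(\Omega_n)$ whenever $a_k\ge0$. The exponent conjugate to $p'/2$ is $r=p/(2-p)$. Let $0\le w\in L^r_E(\Omega_n)$ and $0\le a\in L^{p'/2}_F(\Omega_n)$. Choose disjoint measurable sets $G_k$ such that $\max_k\mathsf E_kw=\sum_k\one_{G_k}\mathsf E_kw$. Then
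$$\big\langle\max_k\mathsf E_kw,\,a\big\rangle=\Big\langle w,\sum_k\mathsf E_k(\one_{G_k}a)\Big\rangle\le C\|w\|_{L^r_E}\|a\|_{L^{p'/2}_F} .$$
So the dyadic lattice maximal operator is bounded on $L^r_E$. Averages over intervals are dominated by averages over finitely many dyadic systems, and therefore $E$ has the Hardy-Littlewood property.

Finally, $Y=(L^\infty)^{1/2}F^{1/2}$. Lozanovskii's duality theorem \cite{Lo} states that $(X_0^{1/2}X_1^{1/2})'=(X_0')^{1/2}(X_1')^{1/2}$ for K\"othe function spaces $X_0$ and $X_1$. It gives $X=Y'=(L^1)^{1/2}E^{1/2}$, which is (i).\hfill$\square$

\end{document}
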